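\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sep}{^{\rm sep}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Emb}{\mathcal{E}}

\begin{document}

\title[Difference quotients and henselian rationality]{Difference quotients
and the pull down principle for henselian rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Kuhlmann and Vlahu
that, in rank 1, henselian rationality of an immediate function field
descends through tame extensions of the base field. The proof rests on one
observation: all difference quotients of one henselian generator with
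respect to another agree up to 1-units. We also reprove the bound on
henselian degrees by the relative approximation degree.
\end{abstract}

\maketitle

\section{Introduction}
This paper returns to the work of Kuhlmann and Vlahu \cite{KV} on immediate
valued function fields $(F|K,v)$ of transcendence degree 1. Such a function
field is \textbf{henselian rational} if its henselization $F^h$ has the form
$K(x)^h$ with $x\in F^h$, and $x$ is then a \textbf{henselian generator}.
Kuhlmann \cite{HR} proved that a henselian generator exists whenever $K$ is
a tame field. This result is used in local uniformization and in the model
theory of valued fields.

His proof first finds a generator after a tame extension of $K$. The way
back to $K$ is provided by the pull down principle
\cite[Theorem~14.5]{KV}: \emph{if $K$ is algebraically maximal of rank 1,
$F$ is not contained in the completion $K^c$, and $F^h.L$ is henselian
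rational over a tame extension $L$ of $K$, then $F^h$ is henselian rational
over $K$.} In \cite{KV} this is derived from a theory of approximation
types, relative approximation degrees and approximation coefficients. The
central step there is the inequality $[K(x)^h:K(y)^h]\leq\mathbf{h}_K(x:y)$,
where $\mathbf{h}_K(x:y)$ is the relative approximation degree.

We prove the principle in Theorem~\ref{pdp}, using neither these notions nor
the inequality. Over the algebraic closure $\tilde K$, the valuation
preserving embeddings $\tau$ of $\tilde K(x)^h$ are parametrized by the
points $\tau x-x$ of a ball. If $z$ is a second henselian generator, then the
quotient $(\tau z-z)/(\tau x-x)$ is bounded away from zero. A rational
function that approximates it well enough therefore has no zero or pole in
the ball, and so is constant up to 1-units (Proposition~\ref{key}). Applying
this to the Galois conjugates of $x$, we obtain a trace $y=\Tr(d\cdot x)$
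none of whose difference quotients vanishes, and Galois theory shows that
$y$ is a generator. The complete proof occupies Sections~\ref{prel}
to~\ref{sectpdp}. It does not need the hypothesis $F\not\subset K^c$. Nor
does it need $x$ to have transcendental approximation type over $L$, which
is assumed in the course of \cite[Section~14]{KV}.

Section~\ref{sectdeg} is a supplement on which Theorem~\ref{pdp} does not
depend. There we count conjugates in the same ball to prove the above
inequality \cite[Theorem~10.7]{KV}, together with its consequence that
henselian generators can be moved into $F$ \cite[Theorem~11.1]{KV}.

Several ingredients come from earlier work. The use of a trace
$\Tr(d\cdot x)$, with $d$ found by the independence of characters, is due to
Kuhlmann and Vlahu \cite[Sections~13 and~14]{KV}. Lemma~\ref{ball} is a form
of Kaplansky's uniqueness theorem \cite[Theorem~2]{Kap}. Perturbations of a
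generator as in Lemmas~\ref{ball} and~\ref{bound} are used by Temkin
\cite[Section~6.3]{T1}, \cite[Section~3.1]{T2}. Proposition~\ref{key} is
modelled on the classical fact that an isomorphism of non-archimedean discs
has a dominant linear term. Tame descent for open polydiscs is due to Ducros
\cite{D}. Ducros and Loeser \cite{DL} have proved an analogue of it in
arbitrary rank, by means of stable completions and Nash functions, and used
it in a new proof of Kuhlmann's theorem. Our argument needs only rational
functions, but like that of \cite{KV} it is confined to rank 1. Finally,
Dutta and Ghosh \cite{DG} have extended the degree bound for polynomials to
algebraic approximation types over henselian fields. Their description of the
relative approximation degree as a number of roots reappears in
Section~\ref{sectdeg}.

\section{Some preliminaries}\label{prel}
We work inside an algebraically closed valued field $(\Omega,v)$ of rank 1
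and take $v\Omega\subseteq\R$. For a subfield $E$, we write $\tilde E$,
$E\sep$ and $E^h$ for its algebraic closure, separable closure and
henselization in $\Omega$. The residue of $a$ is $av$, and $a$ is a
\textbf{1-unit} if $v(a-1)>0$. An extension is \textbf{immediate} if it
enlarges neither the value group nor the residue field. A field is
\textbf{algebraically maximal} if it has no proper immediate algebraic
extension. We use the following textbook facts (see \cite{End}, \cite{EP}).

\begin{itemize}
\item[(F1)] The extension $E^h|E$ is immediate and separable-algebraic. Each
valuation preserving embedding $E\to\Omega$ has exactly one valuation
preserving extension $E^h\to\Omega$.
\item[(F2)] An algebraic extension of a henselian field $E$ is henselian, and
its automorphisms over $E$ preserve $v$. In particular,
$E_2^h=E_1^h.E_2$ whenever $E_2|E_1$ is algebraic.
\item[(F3)] Since the rank is 1, $E$ is dense in $E^h$.
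\item[(F4)] The \textbf{tame} extensions of a henselian field $K$ are the
subextensions of the ramification field $K^r$ of $K\sep|K$, which is Galois
over $K$. A finite tame Galois extension $N|K$ has trivial ramification
group: if $\sigma\in\Gal(N|K)$ and $\sigma(d)/d$ is a 1-unit for all
$d\in N^\times$, then $\sigma=\id$.
\end{itemize}
We also use that derivations extend uniquely through separable-algebraic
extensions.

We write $a\sim b$ if $v(a-b)>va$. This means that $a$ and $b$ are nonzero
and $b/a$ is a 1-unit, so it is an equivalence relation on $\Omega^\times$.
For $\delta\in\R\cup\{\infty\}$, we set
\[
B_\delta\>:=\>\{t\in\Omega\mid vt\geq\delta\}\;.
\]

\begin{lemma}\label{rat}
Take $\delta\in\R$ and a rational function $g\in\Omega(T)$ with no zero and
no pole in $B_\delta$. Then for all $t\in B_\delta$,
\[
g(t)\sim g(0)\,,\qquad v(g(t)-g(0))\geq vg(0)+vt-\delta\,,\qquad
vg'(0)\geq vg(0)-\delta\;.
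\]
\end{lemma}
\begin{proof}
Write $g(T)=g(0)\prod_i(1-T/u_i)^{e_i}$ with $e_i=\pm1$ and $vu_i<\delta$.
For $t\neq0$, every $1-t/u_i$ lies in $\{u\mid v(u-1)>vt-\delta\}$, which is
a multiplicative group of 1-units. Hence $g(t)/g(0)$ lies in it too. The last
assertion follows from $g'(0)=-g(0)\sum_ie_i/u_i$.
\end{proof}

\section{Difference quotients of henselian generators}\label{sectdq}
The standing hypotheses of this section are:
\begin{equation}\label{sit}
\left\{\begin{array}{l}
\mbox{$(K,v)$ has rank 1 and $x$ is transcendental over $K$,}\\
\mbox{$\Omega$ is the algebraic closure of $K(x)$,}\\
\mbox{$(\Omega|\tilde K,v)$ is immediate.}
\end{array}\right.
\end{equation}
The last condition holds as soon as $\Omega$ is algebraic over an immediate
extension of $K$. Indeed, passing to the algebraic closure replaces the value
group by its divisible hull and the residue field by its algebraic closure.

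We set $M:=\tilde K(x)^h$ and let $\Emb$ be the set of valuation preserving
embeddings $M\to\Omega$ over $\tilde K$. Further, we set
\[
\delta(x)\>:=\>\sup\{v(x-a)\mid a\in\tilde K\}\>\in\>\R\cup\{\infty\}\;.
\]
For each $a\in\tilde K$, immediacy provides $b\in\tilde K$ with $x-a\sim b$,
that is, $v(x-a-b)>v(x-a)$. Therefore,
\begin{equation}\label{strict}
v(x-a)\><\>\delta(x)\quad\mbox{ for all }a\in\tilde K\;.
\end{equation}

\begin{lemma}\label{ball}
The map $\tau\mapsto\tau x-x$ is a bijection from $\Emb$ onto
$B_{\delta(x)}$.
\end{lemma}
\begin{proof}
If $\tau\in\Emb$ and $a\in\tilde K$, then $v(\tau x-a)=v(x-a)$, whence
$v(\tau x-x)\geq v(x-a)$. So $\tau x-x\in B_{\delta(x)}$. Conversely, take
$t\in B_{\delta(x)}$. By (\ref{strict}), $v(x+t-a)=v(x-a)$ for all
$a\in\tilde K$. As polynomials over $\tilde K$ split into linear factors,
$x\mapsto x+t$ defines a valuation preserving embedding of $\tilde K(x)$ over
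$\tilde K$. By (F1), it extends to exactly one element of $\Emb$.
\end{proof}

Let $d/dx$ be the unique derivation of $M$ over $\tilde K$ that sends $x$ to
1. The \textbf{difference quotients} of $z\in M$ with respect to $x$ are
\[
\Delta_\tau z\>:=\>\frac{\tau z-z}{\tau x-x}\quad\mbox{ for }
\id\neq\tau\in\Emb\,,\qquad\Delta_{\id}z\>:=\>\frac{dz}{dx}\;.
\]
Each $\Delta_\tau$ is $\tilde K$-linear. These maps admit a bound that does
not depend on $\tau$:

\begin{lemma}\label{bound}
If $\delta(x)<\infty$, then $v\Delta_\tau z\geq vz-\delta(x)$ for all
$z\in M$ and all $\tau\in\Emb$.
\end{lemma}
\begin{proof}
First take $z=f(x)$ with $0\neq f\in\tilde K(X)$. The zeros and poles of
$g(T)=f(x+T)$ have the form $a-x$ with $a\in\tilde K$, so by (\ref{strict})
they lie outside of $B_{\delta(x)}$. Lemma~\ref{rat}, with $t=\tau x-x$, gives
the inequality.

For $\tau\neq\id$, the map $\Delta_\tau$ is continuous, so by (F3) the
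inequality holds on all of $M$. For $\tau=\id$, the inequality shows that
$d/dx$ extends by continuity from $\tilde K(x)$ to a derivation from $M$ into
its completion, and that this derivation obeys the same bound. It coincides
with $d/dx$ on $M$ because $M|\tilde K(x)$ is separable-algebraic.
\end{proof}

The main step is to apply this bound to two generators at once.

\begin{proposition}\label{key}
If $\tilde K(z)^h=M$, then $\Delta_\tau z\sim dz/dx$ for all $\tau\in\Emb$.
\end{proposition}
\begin{proof}
The hypotheses (\ref{sit}) hold for $z$ in place of $x$, with the same $M$ and
$\Emb$. By Lemma~\ref{ball} for $z$ (if $\tau\neq\id$) and the chain rule (if
$\tau=\id$), $\Delta_\tau z$ is nonzero, and its inverse is the corresponding
difference quotient of $x$ with respect to $z$. This settles the case
$\Emb=\{\id\}$.

Otherwise, $\delta(x)$ and $\delta(z)$ are finite by Lemma~\ref{ball}.
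Lemma~\ref{bound}, with the roles of $x$ and $z$ exchanged, yields
\[
v\Delta_\tau z\>\leq\>\gamma:=\delta(z)-vx\quad\mbox{ for all }\tau\in\Emb\;.
\]
By (F3) there is $f\in\tilde K(X)$ with $v(z-f(x))>\gamma+\delta(x)$. Then
Lemma~\ref{bound} gives $v(\Delta_\tau z-\Delta_\tau f(x))>\gamma$, so that
$\Delta_\tau z\sim\Delta_\tau f(x)$. The rational function
\[
g(T)\>:=\>\frac{f(x+T)-f(x)}{T}
\]
has no pole in $B_{\delta(x)}$, since its numerator has none and vanishes at
0. For all $\tau\in\Emb$, including $\tau=\id$, we have
\[
g(\tau x-x)\>=\>\Delta_\tau f(x)\>\sim\>\Delta_\tau z\;.
\]
By Lemma~\ref{ball}, the elements $\tau x-x$ exhaust $B_{\delta(x)}$, so $g$
has no zero there either. Now Lemma~\ref{rat} shows that
$\Delta_\tau z\sim g(\tau x-x)\sim g(0)\sim dz/dx$.
\end{proof}

In the other direction, difference quotients detect generators.

\begin{lemma}\label{crit}
Take $y\in K\sep(x)^h$ such that $\Delta_\tau y\neq0$ for all $\tau\in\Emb$.
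Then $K\sep(y)^h=K\sep(x)^h$.
\end{lemma}
\begin{proof}
Set $E:=K\sep(y)^h$. As $dy/dx\neq0$, we have $y\notin\tilde K$. Hence
$\Omega|E$ is algebraic, and $E(x)=K\sep(x)^h$ by (F2).

If $x$ were inseparable over $E$, then $E(x)$ would have a derivation over
$E$ sending $x$ to 1. It would agree with $d/dx$ on $K\sep(x)$, hence on
$K\sep(x)^h$, and we would obtain $dy/dx=0$. So $x$ is separable over $E$.

An automorphism of $\Omega|E$ preserves $v$ by (F2). It fixes $K\sep$, and
therefore $\tilde K$, pointwise. Its restriction $\tau$ to $M$ thus lies in
$\Emb$. Since $\tau y=y$ and $\Delta_\tau y\neq0$, we must have $\tau=\id$. So
$x$ is fixed by all automorphisms of $\Omega|E$, and $x\in E$.
\end{proof}

\section{The pull down principle}\label{sectpdp}
Tameness allows us to form a trace without cancellation. The next lemma is
one implication of \cite[Theorem~13.2]{KV}, and we include its short proof.

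\begin{lemma}\label{char}
Take a finite tame Galois extension $N$ of a henselian field $K$, distinct
$\sigma_1,\ldots,\sigma_n\in\Gal(N|K)$, and $d_1,\ldots,d_n\in\Omega^\times$.
Then there is $d\in N^\times$ such that
\[
v\sum_i\sigma_i(d)\,d_i\>=\>\min_i\,v(\sigma_i(d)\,d_i)\;.
\]
\end{lemma}
\begin{proof}
After scaling, we may assume that $\min_ivd_i=0$. By (F2), the right hand side
then equals $vd$, and $\chi_i(d):=(\sigma_i(d)/d)v$ defines characters
$\chi_i:N^\times\to(\Omega v)^\times$. If $\chi_i=\chi_j$, then
$\sigma_j^{-1}\sigma_i(d)\sim d$ for all $d\in N^\times$, so $i=j$ by (F4).
Distinct characters are linearly independent
\cite[VI, Theorem~4.1]{Lang}. Hence $\sum_i(d_iv)\chi_i(d)\neq0$ for some
$d$, and for this $d$ the left hand side equals $vd$ as well.
\end{proof}

\begin{theorem}\label{pdp}
Take an immediate function field $(F|K,v)$ of transcendence degree 1 and
rank 1. Assume that $K$ is algebraically maximal, or merely that $K$ is
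henselian and $F^h\cap K\sep=K$. If $F^h.L=L(x)^h$ for a tame extension $L|K$
and some $x\in F^h.L$, then $F^h=K(y)^h$ for some $y\in F^h$.
\end{theorem}
\begin{proof}
The first assumption on $K$ implies the second, because $K^h$ and
$F^h\cap K\sep$ are immediate algebraic extensions of $K$. With
$\Omega=\tilde F$, the hypotheses (\ref{sit}) are satisfied. As
$L\subseteq K\sep$, (F2) gives
\[
F^h.K\sep\>=\>K\sep(x)^h\quad\mbox{ and }\quad F^h.\tilde K\>=\>M\;.
\]

By (F4), there is a finite tame Galois extension $N|K$ with $x\in F^h.N$. Let
$\sigma_1,\ldots,\sigma_n$ be the elements of $\Gal(F^h.N|F^h)$. Their
restrictions to $N$ are distinct. Extend each $\sigma_i$ to an automorphism of
$\Omega$. It preserves $v$ by (F2), and it maps both $\tilde K$ and
$M=F^h.\tilde K$ onto themselves. Hence
$\tilde K(\sigma_ix)^h=\sigma_i(M)=M$, and Proposition~\ref{key} shows that
\[
\Delta_\tau(\sigma_ix)\>\sim\>d_i:=\Delta_{\id}(\sigma_ix)\quad
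\mbox{ for all }\tau\in\Emb\;.
\]
Choose $d\in N^\times$ for these $d_i$ by Lemma~\ref{char}, and set
\[
y\>:=\>\Tr_{F^h.N|F^h}(d\cdot x)\>=\>\sum_i\sigma_i(d)\,\sigma_i(x)
\>\in\>F^h\;.
\]
By the choice of $d$, multiplying the summands of $\sum_i\sigma_i(d)d_i$ by
1-units changes the sum only by an element of larger value. Consequently,
\begin{equation}\label{trace}
\Delta_\tau y\>=\>\sum_i\sigma_i(d)\,\Delta_\tau(\sigma_ix)\>\sim\>
\sum_i\sigma_i(d)\,d_i\>\neq\>0\quad\mbox{ for all }\tau\in\Emb\;.
\end{equation}

Lemma~\ref{crit} now yields $K(y)^h\subseteq F^h\subseteq K(y)^h.K\sep$. By
Galois theory, every intermediate field of $K(y)^h.K\sep|K(y)^h$ is generated
over $K(y)^h$ by its intersection with $K\sep$. For $F^h$ this intersection
is $K$, so $F^h=K(y)^h$.
\end{proof}

The generator can even be taken in $F$, as the definition of henselian
rationality in \cite{HR} requires. If $\delta(x)<\infty$, then by
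Lemma~\ref{bound}, the relation
$\Delta_\tau y\sim\sum_i\sigma_i(d)d_i$ of (\ref{trace}) persists when $y$ is
replaced by a close enough element of $F$. If $\delta(x)=\infty$, then
$\Emb=\{\id\}$ and any $y\in F$ with $dy/dx\neq0$ will do. Such an element
exists because $M|F.\tilde K$ is separable-algebraic.

\section{The degree $[K(x)^h:K(y)^h]$}\label{sectdeg}
As in \cite{KV}, a statement holds \textbf{for $c\nearrow x$} if there is
$c_0\in K$ such that it holds for all $c\in K$ with $v(x-c)\geq v(x-c_0)$.
The hypotheses of this section are:
\begin{equation}\label{sit2}
\left\{\begin{array}{l}
\mbox{$(K(x)|K,v)$ is immediate, transcendental and of rank 1,}\\
\mbox{$x\notin K^c$,}\\
\mbox{for each $f\in K[X]$, the value $vf(c)$ is constant for $c\nearrow x$.}
\end{array}\right.
\end{equation}
The last line says that $x$ has \textbf{transcendental approximation type}
over $K$. We take $\Omega$ to be the algebraic closure of $K(x)$, so that
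(\ref{sit}) holds, and write $\delta:=\delta(x)$. By the argument used for
(\ref{strict}), the set $\{v(z-c)\mid c\in K\}$ has no maximum if
$z\in K(x)^h\setminus K$.

\begin{lemma}\label{dist}
We have $\delta=\sup\{v(x-c)\mid c\in K\}<\infty$.
\end{lemma}
\begin{proof}
Call $a\in\tilde K$ a limit if $v(x-a)>v(x-c)$ for all $c\in K$. If $a$ is a
limit, then $v(c-a)=v(x-c)$ for all $c\in K$. If it is not, then
$v(c-a)=v(x-a)$ for $c\nearrow x$. So if $m$ of the roots of a monic
$f\in K[X]$ are limits, then $vf(c)-m\cdot v(x-c)$ is constant for
$c\nearrow x$, which forces $m=0$. Hence there are no limits, and the equality
follows. The supremum is finite since $x\notin K^c$.
\end{proof}

Let $w$ be the Gauss valuation on $\Omega(T)$ given by
$w\sum_ia_iT^i=\min_i(va_i+i\delta)$. For $u\notin B_\delta$, the polynomial
$1-T/u$ is a 1-unit for $w$. In view of (\ref{strict}), it follows that
\begin{equation}\label{gauss}
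g(x+T)/g(x)\mbox{ is a 1-unit for $w$}\quad\mbox{ if }0\neq g\in K(X)\;.
\end{equation}

\begin{lemma}\label{roots}
Take $0\neq P=\sum_ia_iT^i\in\Omega[T]$, and let $m$ be the largest index with
$va_m+m\delta=wP$. Every $Q\in\Omega[T]$ with $w(Q-P)>wP$ has exactly $m$
roots $r_1,\ldots,r_m$ in $B_\delta$, counted with multiplicity, and
\[
vQ(t)\>=\>va_m+\sum_{i=1}^mv(t-r_i)\quad\mbox{ for all }t\in B_\delta\;.
\]
\end{lemma}
\begin{proof}
Write $Q=Q_1\prod_j(1-T/u_j)$, where $Q_1=b\prod_{i=1}^n(T-r_i)$,
$r_i\in B_\delta$ and $u_j\notin B_\delta$. Then $vQ(t)=vQ_1(t)$ on
$B_\delta$, and $w(Q_1-P)>wP$. So the minima defining $wQ_1$ and $wP$ are
equal and are attained at the same indices. As $wQ_1=vb+n\delta$, we obtain
$n=m$ and $vb=va_m$.
\end{proof}

Take $y\in K(x)^h$ transcendental over $K$. The \textbf{relative
approximation degree} $\mathbf{h}_K(x:y)$ of \cite{KV} is the positive integer
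$\mathbf{h}$ for which there are $f\in K[X]$ and $\beta\in vK$ with
\begin{align}
v(y-f(x))&\>\geq\>v(y-c)&&\mbox{for all }c\in K\,,\label{h1}\\
v(f(x)-f(c))&\>=\>\beta+\mathbf{h}\cdot v(x-c)&&\mbox{for }c\nearrow x\;.
\label{h2}
\end{align}
We use nothing about it beyond these two conditions.

\begin{theorem}\label{deg}
Assume (\ref{sit2}), and take $y\in K(x)^h$ transcendental over $K$. If
(\ref{h1}) and (\ref{h2}) hold, then $[K(x)^h:K(y)^h]\leq\mathbf{h}$.
\end{theorem}
\begin{proof}
Set $P(T):=f(x+T)-f(x)=\sum_ia_iT^i$, and let $m$ be as in Lemma~\ref{roots}.
By Lemma~\ref{dist}, $v(c-x)$ tends to $\delta$ from below for $c\nearrow x$,
so $a_m(c-x)^m$ becomes the unique term of least value in $P(c-x)$. Comparison
with (\ref{h2}) gives $m=\mathbf{h}$, $va_m=\beta$ and
$wP=\beta+\mathbf{h}\delta$. The inequality (\ref{h1}) is strict, as its right
hand side has no maximum. Hence $v(y-f(x))>v(y-f(c))=v(f(x)-f(c))$ for all
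$c\in K$, and so $v(y-f(x))\geq wP$. Since $K(x)^h|K$ is immediate, we can add
a constant to $f$, which does not change $P$, to achieve that
$v(y-f(x))>wP$.

Let $s$ and $q$ be the separable and the inseparable degree of $K(x)^h=E(x)$
over $E:=K(y)^h$. The distinct conjugates of $x$ over $E$ are
$\tau_1x,\ldots,\tau_sx$ for certain automorphisms $\tau_j$ of $\Omega|E$.
These preserve $v$ and fix $K$, so $t_j:=\tau_jx-x$ satisfies
$vt_j\geq v(x-c)$ for all $c\in K$. Thus $t_j\in B_\delta$. Further, as
observed in \cite{KV}, $y\in K(x^q)^h$. Indeed, $E(x^q)$ has index $q$ in
$K(x)^h$ and contains $K(x^q)^h$, whose index is at most $q$, so the two fields
are equal.

Choose a real number $\gamma>wP$ such that
$\gamma>\beta+\mathbf{h}\cdot v(t_j-t_l)$ whenever $j\neq l$. By (F3) there is
$g=g_1/g_2$, with $g_1,g_2\in K[X^q]$, such that $v(y-g(x))\geq\gamma$. Set
\[
Q(T)\>:=\>\bigl(g(x+T)-g(x)\bigr)\,\frac{g_2(x+T)}{g_2(x)}\>\in\>
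\Omega[T^q]\;.
\]
Since $v(g(x)-f(x))>wP$, applying (\ref{gauss}) to $g_2$ and to $g-f$ (if it
is nonzero) shows that $w(Q-P)>wP$. By Lemma~\ref{roots}, $Q$ has $\mathbf{h}$
roots $r_i$ in $B_\delta$. At most $\mathbf{h}/q$ of them are distinct, because
$Q$ is a $q$-th power. As $\tau_j$ fixes $y$ and preserves $v$,
\[
\beta+\sum_{i=1}^{\mathbf{h}}v(t_j-r_i)\>=\>vQ(t_j)\>=\>v(\tau_jg(x)-g(x))
\>\geq\>\gamma\;.
\]
So for each $j$ there is a root $r_i$ with
$v(t_j-r_i)\geq(\gamma-\beta)/\mathbf{h}$. By the choice of $\gamma$, no root
serves two different indices $j$. Therefore $s\leq\mathbf{h}/q$, that is,
$[K(x)^h:E]=sq\leq\mathbf{h}$.
\end{proof}

From this we deduce \cite[Theorem~11.1]{KV} in the same way as is done there.

\begin{corollary}
Assume (\ref{sit2}), and take a function field $F|K$ with $F^h=K(x)^h$ and any
$\gamma\in vK$ with $\gamma\geq\delta$. Then there are elements $y\in F$ with
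$v(x-y)\geq\gamma$, and each of them satisfies $F^h=K(y)^h$.
\end{corollary}
\begin{proof}
Such $\gamma$ exist by Lemma~\ref{dist}, and such $y$ by (F3). By
(\ref{strict}), $v(y-a)=v(x-a)<v(y-x)$ for all $a\in\tilde K$. Hence $y$ is
transcendental over $K$, and (\ref{h1}) and (\ref{h2}) hold with $f=X$,
$\beta=0$ and $\mathbf{h}=1$. Now apply Theorem~\ref{deg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D} Ducros, A.: {\it Toute forme mod\'er\'ement ramifi\'ee d'un
polydisque ouvert est triviale}, Math.\ Z.\ {\bf 273} (2013), 331--353

\bibitem{DL} Ducros, A.\ -- Loeser, F.: {\it Nash structure of curves over a
valued field and tame henselian rationality}, preprint (2026),
arXiv:2608.00659

\bibitem{DG} Dutta, A.\ -- Ghosh, R.: {\it Relative approximation degrees and
the henselian rationality problem over perfect fields}, preprint (2026),
arXiv:2609.03451

\bibitem{End} Endler, O.: {\it Valuation theory}, Springer, Berlin, 1972

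\bibitem{EP} Engler, A.J.\ -- Prestel, A.: {\it Valued fields}, Springer,
Berlin, 2005

\bibitem{Kap} Kaplansky, I.: {\it Maximal fields with valuations}, Duke
Math.\ J.\ {\bf 9} (1942), 303--321

\bibitem{HR} Kuhlmann, F.-V.: {\it Elimination of ramification II: Henselian
rationality}, Israel J.\ Math.\ {\bf 234} (2019), 927--958

\bibitem{KV} Kuhlmann, F.-V.\ -- Vlahu, I.: {\it The relative approximation
degree in valued function fields}, Math.\ Z.\ {\bf 276} (2014), 203--235;
cited after arXiv:1304.0200

\bibitem{Lang} Lang, S.: {\it Algebra}, revised third edition, Springer, New
York, 2002

\bibitem{T1} Temkin, M.: {\it Stable modification of relative curves},
J.\ Algebraic Geom.\ {\bf 19} (2010), 603--677

\bibitem{T2} Temkin, M.: {\it Topological transcendence degree},
arXiv:1610.09162

\end{thebibliography}
\end{document}
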